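\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}

\newcommand{\dG}{\mathbb{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\z}{\mathsf{z}}
\newcommand{\LogCFL}{\mathsf{LogCFL}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\TCZero}{\mathsf{TC}^0}
\newcommand{\Pfour}{\mathsf{P4}}
\newcommand{\Cfour}{\mathsf{C4}}

\begin{document}

\title{A Short Proof of the Knapsack Trichotomy for Graph Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lohrey and Zetzsche showed that knapsack for a graph group is
$\TCZero$-complete if the graph is complete, $\LogCFL$-complete if it is any
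other transitive forest, and $\NP$-complete otherwise. We give a short proof
of this theorem. Its hardest part, a polynomial bound on solutions, follows
from one observation about non-crossing partitions and a pigeonhole argument.
The $\LogCFL$ and $\NP$ lower bounds are each obtained by a single direct
reduction. No earlier result on knapsack in groups is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Myasnikov, Nikolaev, and Ushakov \cite{MNU} carried the knapsack problem over
from the integers to an arbitrary finitely generated group $G$. Given words for
$g_1,\ldots,g_k,g\in G$, one has to decide whether
$g_1^{x_1}\cdots g_k^{x_k}=g$ for some $x_1,\ldots,x_k\in\N$. In the subset sum
problem, only the exponents $0$ and $1$ are allowed.

The graph group $\dG(\Gamma)$ of a finite simple graph $\Gamma$ has one
generator for each vertex, and its relations say that adjacent vertices
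commute. For these groups, Lohrey and Zetzsche \cite{LZ17,LZ18} found the exact
complexity of knapsack. It depends on whether $\Gamma$ is a transitive forest,
that is, whether it avoids the path $\Pfour$ and the cycle $\Cfour$ on four
vertices as induced subgraphs.

\subsection*{Contributions.}
We give a simpler proof of their theorem, which states the following for every
fixed non-empty graph $\Gamma$.
\begin{enumerate}[label=(\roman*)]
\item If $\Gamma$ is complete, then knapsack and subset sum for $\dG(\Gamma)$
are $\TCZero$-complete (Theorem~\ref{thm-tc}).
\item If $\Gamma$ is a transitive forest but not complete, then both problems
are $\LogCFL$-complete (Theorem~\ref{thm-logcfl}).
\item If $\Gamma$ is not a transitive forest, then knapsack for $\dG(\Gamma)$
is $\NP$-complete (Theorem~\ref{thm-np}).
\end{enumerate}
We also prove the two parts of (iii) that \cite{LZ17} imports from \cite{LZ16},
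namely membership in $\NP$ and hardness for $\Cfour$. The only results we quote
are classical facts about groups, graphs and complexity classes. They are
collected in Sections~\ref{sec-groups} and~\ref{sec-classes}.

\subsection*{Overview of the proofs.}
The main difficulty is to show that, for a transitive forest, a solvable
instance has a solution of polynomial size. We keep the plan of \cite{LZ17},
which is to show that a stronger property, tameness, passes to direct products
with $\Z$ and to free products. Both steps receive new proofs.

For $G\times\Z$, we group the periods that add up to one given solution into
short zero-sum sets. This replaces Pottier's bound on linear Diophantine
equations and the three lemmas on semilinear sets that are built on it in
\cite{LZ17}.

For a free product, a solution gives a non-crossing partition of the syllables
into sets that cancel. In \cite{LZ17}, these sets are classified and counted,
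and periods are removed one at a time while a compatibility condition is
maintained. We look instead at arcs, which join consecutive members of a set.
The arcs between two given powers always form one parallel band
(Lemma~\ref{lem-band}). We cut all bands into disjoint strips at once, and
disjoint strips can be pumped independently. No classification, compatibility
condition or iterated removal is then needed.

The $\LogCFL$ algorithm is a shift-reduce parser. For $\LogCFL$-hardness we
write the rules of a grammar directly as elements of a free group, and
correctness follows by comparing exponent sums. This avoids valence automata,
transducers and the Chomsky--Sch\"utzenberger theorem. For $\NP$-hardness, one
equation between positive words handles $\Pfour$ and $\Cfour$ together, without
the loop automata of \cite{LZ17} or the construction from \cite{LS08}.
Membership in $\NP$ is a direct reduction to integer programming, whereas
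\cite{LZ16} combines automata for trace languages with the compressed word
problem.

\subsection*{Related work.}
Frenkel, Nikolaev, and Ushakov \cite{FNU} proved that the existence of
polynomially bounded solutions passes to free products. The distinction between
simple and mixed powers appears in their paper, as does the use of free
generators as labels in reductions. From \cite{LZ17} we take the notion of
tameness, the description of cancellation by non-crossing partitions, and the
form of the period that belongs to two mixed powers. Our $\NP$-hardness proof
keeps two ingredients of \cite{LZ17}: a commutation trick of Aalbersberg and
Hoogeboom \cite{AH}, and the encoding of truth values by primes, which goes back
to \cite{SM}. Cutting powers into factors that cancel in pairs is also the
starting point of \cite{LZ16}. The zero-sum argument is the well-known
one-dimensional case of Steinitz's rearrangement method; see \cite{EW} for its
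use in integer programming. The $\TCZero$ upper bound for $\Z$ is due to
Elberfeld, Jakoby, and Tantau \cite{EJT}, and we use the standard method of
generating polynomials for it.

Among later papers, Lohrey \cite{Loh} proves tameness for hyperbolic groups and
quotes the two closure properties from \cite{LZ18}. Figelius, Lohrey, and
Zetzsche \cite{FLZ} bound solution sets for graph products, finite extensions,
and amalgams and HNN-extensions over finite subgroups. Their results cover free
products as part of a much longer development.

\section{Knapsack and Exponent Equations}

Let $G$ be a group with a finite generating alphabet that is closed under
inverses. In this paper, an \emph{exponent equation} over $G$ has the form
\begin{equation}\label{eq-main}
v_0u_1^{\x_1}v_1\cdots u_k^{\x_k}v_k=1,
\end{equation}
where the $u_i$ and $v_i$ are words and the variables $\x_i$ are pairwise
distinct. Its \emph{size} is $k+\sum_i|u_i|+\sum_i|v_i|$, and its
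\emph{solutions} are the vectors $x\in\N^k$ that satisfy it in $G$. A change of
generators affects sizes only by a constant factor.

A knapsack instance is a special exponent equation. Conversely, the identity
$vu^x=(vuv^{-1})^xv$ moves all constants to the right and so turns
\eqref{eq-main} into a knapsack instance in polynomial time. The same identity
lets us replace $u_i$ by a conjugate, if we absorb the conjugator and its
inverse into $v_{i-1}$ and $v_i$. Neither operation changes the solutions.

\section{Graph Groups}\label{sec-groups}

For a finite simple graph $(A,I)$, let
$\dG(A,I)=\langle A\mid ab=ba \text{ for } (a,b)\in I\rangle$. Two letters from
$A^{\pm1}=A\cup A^{-1}$ are \emph{independent} if their vertices are adjacent,
and \emph{dependent} otherwise. In particular, $a$ is dependent on $a$ and on
$a^{-1}$. For $D\subseteq A$, erasing all letters outside $D^{\pm1}$ defines a
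retraction onto the graph group of the subgraph induced by $D$. Thus two
distinct non-adjacent vertices generate a free group of rank two, and a clique
generates a free abelian group.

The \emph{transitive forests} are the graphs that can be built from the empty
graph by taking disjoint unions and by adding a vertex adjacent to all others.
On graph groups, these operations are the free product and the direct product
with $\Z$. Wolk \cite{Wolk} proved that a graph is a transitive forest if and
only if it has no induced $\Pfour$ or $\Cfour$.

We use two standard facts about trivial words.
\begin{enumerate}[label=(F\arabic*)]
\item\label{fact-free} In a free product $G_0*G_1$, a non-empty product of
non-trivial elements taken alternately from $G_0$ and $G_1$ is non-trivial
\cite[Chapter~IV]{LySch}.
\item\label{fact-graph} A non-empty word that represents $1$ in $\dG(A,I)$ has a
\emph{cancellable factor}, that is, a factor $cvc^{-1}$ where $c$ is a letter
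and all letters of $v$ are independent of $c$ \cite{Wra}.
\end{enumerate}

\section{$\TCZero$ and $\LogCFL$}\label{sec-classes}

By $\TCZero$ we mean the class defined by $\mathsf{DLOGTIME}$-uniform threshold
circuits of constant depth and polynomial size. Counting, iterated addition and
iterated multiplication of binary numbers can be done in $\TCZero$ \cite{HAB}.
Deciding whether a binary word has as many zeros as ones is $\TCZero$-complete
under $\mathsf{AC}^0$ Turing reductions \cite{Vol}.

A problem is in $\LogCFL$ if it has a logspace reduction to a context-free
language. By \cite{Sud}, this holds if and only if it is accepted in polynomial
time by a nondeterministic machine with a logarithmic work tape and an
additional stack.

Finally, 3SAT is $\NP$-hard, and solvability over $\N$ of systems of linear
equations and inequalities with integer coefficients is in $\NP$ \cite{Pap}.

\section{$\TCZero$-completeness}

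\begin{thm}\label{thm-tc}
If $(A,I)$ is non-empty and complete, then knapsack and subset sum for
$\dG(A,I)$ are $\TCZero$-complete.
\end{thm}

\begin{proof}
The group is $\Z^m$ with $m=|A|$. For $k=0$ and words over one generator and its
inverse, both problems ask whether the two letters occur equally often. This
gives hardness.

Now take an instance of size $n$ and compute $g_1,\ldots,g_k,g\in\Z^m$ by
counting letters. We may restrict the exponents to $[0,B]$, where $B\ge1$ is
polynomial in $n$. For subset sum take $B=1$, and for knapsack use
Theorem~\ref{thm-tame} below, whose proof does not depend on this section.
The entries of $\sum_i x_ig_i-g$ then have absolute value less than $R=nB+1$.
Hence this vector is zero if and only if the linear form
$y\mapsto\sum_l y_lR^{l-1}$ vanishes on it. We are left with one equation
$\sum_i x_ic_i=c$, where $|c|$ and all $B|c_i|$ are at most $M=nBR^m$. Its number
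of solutions in $[0,B]^k$ is the coefficient of $T^{kM+c}$ in
\[ Q(T)=\prod_{i=1}^k\sum_{x=0}^{B}T^{M+xc_i}. \]
All coefficients are at most $(B+1)^k\le2^{kB}$, so they appear as disjoint
groups of bits in $Q(2^{kB+1})$. This number is a product of sums of numbers
with polynomially many bits, and can be computed in $\TCZero$.
\end{proof}

\section{$\LogCFL$-completeness}

\begin{thm}\label{thm-logcfl}
If $(A,I)$ is a non-complete transitive forest, then knapsack and subset sum for
$\dG(A,I)$ are $\LogCFL$-complete.
\end{thm}

We first bound the solutions. The two halves of the theorem are then proved as
Propositions~\ref{prop-logcfl-upper} and~\ref{prop-logcfl-lower}.

\subsection{Bounds on knapsack solutions}

For $x\in\N^k$, let $\|x\|=x_1+\cdots+x_k$. For a finite set $P\subseteq\N^k$,
let $P^\oplus$ be the set of all sums of vectors from $P$, with repetitions and
the empty sum allowed. A set $b+P^\oplus$ with $b\in\N^k$ is called
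\emph{linear}, with \emph{base} $b$ and \emph{periods} $P$. It is
\emph{$B$-bounded} if the base and all periods have norm at most $B$.

\begin{defin}
A finitely generated group is \emph{knapsack tame} if there is a polynomial $B$
with the following property: every solution of an exponent equation of size at
most $n$ lies in a $B(n)$-bounded linear set that consists of solutions.
\end{defin}

There are only finitely many $B(n)$-bounded linear sets in $\N^k$. So this is
the notion from \cite{LZ17}, stated for one solution at a time. Since the base
is itself a solution, every solvable equation over a knapsack tame group has a
solution of norm at most $B(n)$.

\begin{thm}\label{thm-tame}
The graph group of every transitive forest is knapsack tame.
\end{thm}

The trivial group is knapsack tame: take the base $0$ and the unit vectors
$e_1,\ldots,e_k$ as periods. Hence the theorem follows by induction from
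Propositions~\ref{prop-direct} and~\ref{prop-free}.

\subsection{Tameness of direct products with $\Z$}

\begin{prop}\label{prop-direct}
Knapsack tameness passes from $G$ to $G\times\Z$.
\end{prop}

\begin{lem}\label{lem-zero}
Suppose that the integers $c_1,\ldots,c_r$ and their sum lie in $[-M,M]$. Then
$[1,r]$ is a disjoint union of sets $J_0,\ldots,J_s$ of size at most $2M+1$ such
that $\sum_{j\in J_l}c_j=0$ for all $l\ge1$.
\end{lem}

\begin{proof}
If $r\le2M+1$, take $J_0=[1,r]$. Otherwise, order the terms so that each has the
sign opposite to the sum of its predecessors, choosing any term when that sum is
$0$. When this is no longer possible, the remaining terms move the sum
monotonically to its final value. So all partial sums lie in $[-M,M]$, and two
of the first $2M+2$ are equal. The terms between them form a non-empty zero-sum
set of size at most $2M+1$. Remove it and use induction.
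\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-direct}]
An exponent equation of size at most $n$ over $G\times\Z$ amounts to one over
$G$, together with a condition $f(x)=c$. Here $f$ is a linear form, and $c$ and
the coefficients of $f$ lie in $[-n,n]$. Let $x$ be a solution. Since $G$ is
knapsack tame, $x$ lies in a $B$-bounded linear set $b+P^\oplus$ of solutions
over $G$, where $B=B(n)$. Write $x=b+\pi_1+\cdots+\pi_r$ with $\pi_j\in P$.

The numbers $f(\pi_j)$ and their sum $c-f(b)$ have absolute value at most
$M=n(B+1)$. Apply Lemma~\ref{lem-zero} to them and put
$\rho_l=\sum_{j\in J_l}\pi_j$. The linear set
$(b+\rho_0)+\{\rho_1,\ldots,\rho_s\}^\oplus$ contains $x$ and is contained in
$b+P^\oplus$. As $f(\rho_l)=0$ for $l\ge1$, the form $f$ is constant on it. So it
consists of solutions over $G\times\Z$, and it is $(2M+2)B$-bounded.
\end{proof}

\subsection{Tameness of free products}

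\begin{prop}\label{prop-free}
Knapsack tameness passes from $G_0$ and $G_1$ to $G_0*G_1$.
\end{prop}

Fix disjoint generating alphabets $\Sigma_0$ and $\Sigma_1$ for the two factors.
We say that the words over $\Sigma_c$ have \emph{colour} $c$; for the empty word
we may choose either colour. Two disjoint sets of integers \emph{cross} if there
are $p<p'<q<q'$ with $p,q$ in one of them and $p',q'$ in the other.

Let $w_1,\ldots,w_m$ be coloured words. A \emph{cancellation} is a partition of
$[1,m]$ into pairwise non-crossing \emph{blocks} such that the words in each
block have the same colour and, multiplied in order, give $1$.

\begin{lem}\label{lem-cancel}
We have $w_1\cdots w_m=1$ in $G_0*G_1$ if and only if there is a cancellation.
\end{lem}

\begin{proof}
Let $m\ge1$. If the product is $1$, then by \ref{fact-free} some maximal run of
words of one colour has product $1$. Make it a block, delete it, and use
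induction. Conversely, in a cancellation a block of least diameter is an
interval. Delete it and use induction.
\end{proof}

\subsection*{Simple and mixed powers}
The \emph{syllables} of a word are its maximal non-empty factors of one colour.
A word is \emph{simple} if it has at most one syllable. It is \emph{mixed} if it
has a positive even number of syllables and none of them represents $1$.

Every word $u$ equals $hu'h^{-1}$ in $G_0*G_1$, with $u'$ simple or mixed and
$|h|,|u'|\le|u|$. Indeed, delete trivial syllables as long as possible. If the
result is neither simple nor mixed, it has the form $svt$, where the syllables
$s$ and $t$ have the same colour. If $ts\ne1$, take $h=s$ and $u'=vts$.
Otherwise $u=svs^{-1}$, and we continue with $v$.

So we may assume that each $u_i$ in \eqref{eq-main} is simple or mixed; this at
most triples the size. Let $n$ be the resulting size. Fix a solution $x$ and
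consider the word
\[ w=v_0u_1^{x_1}v_1\cdots u_k^{x_k}v_k. \]
Its \emph{sides} are the powers $u_i^{x_i}$ and the single letters of the $v_i$.
We cut $w$ into coloured \emph{pieces} $w_1,\ldots,w_m$: a mixed power is cut
into its syllables, and every other side is one piece, even if it is empty. The
pieces of a mixed power are non-trivial and alternate in colour. We identify
pieces with their indices and fix a cancellation.

\subsection*{Arcs}
An \emph{arc} is a pair $(p,q)$ where $q$ is the next element after $p$ in some
block. Since blocks do not cross, the \emph{interior} $[p+1,q-1]$ of an arc is a
union of blocks. By Lemma~\ref{lem-cancel}, its product is $1$. We note two
properties of blocks.
\begin{enumerate}[label=(B\arabic*)]
\item\label{b-one} \emph{A block has at most one piece in each side.} Otherwise
some arc lies inside a mixed power. Its ends have the same colour, so its
interior is non-empty, and hence has a non-trivial product by \ref{fact-free}.
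\item\label{b-two} \emph{Every piece of a mixed power is an end of an arc.} Such
a piece is non-trivial, so it is not a block by itself.
\end{enumerate}

\begin{lem}\label{lem-band}
Suppose there is an arc from the side $X$ to the side $Y$. Then the arcs from
$X$ to $Y$ are
\[ (p,q),\ (p+1,q-1),\ \ldots,\ (p+\ell,q-\ell) \]
for some $p,q$ and $\ell\ge0$, and $\{p+t,q-t\}$ is a block for every
$t\in[1,\ell]$.
\end{lem}

\begin{proof}
By \ref{b-one}, these arcs belong to different blocks, so they are nested. Let
$(p,q)$ be the outermost and $(p',q')$ the innermost one. If they coincide, we
are done. Otherwise $X$ and $Y$ have more than one piece and are therefore
mixed. The set
\[ [p+1,p']\cup[q',q-1]\subseteq X\cup Y \]
is the difference of the two interiors, so it is a union of blocks. By
\ref{b-one} and \ref{b-two}, each of these blocks consists of one piece of $X$
and one piece of $Y$. As they do not cross, they match the two intervals in
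reverse order.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-free}]
Let $B$ be a polynomial that witnesses tameness for both factors. If $u_i$ is
mixed, let $s_i$ be its number of syllables and give the side $X=u_i^{x_i}$ the
weight $s_X=s_i$. All other sides get weight $1$. The weights sum to at most
$n$.

\smallskip
\noindent\emph{Mixed powers.}
For all $X$ and $Y$ as in Lemma~\ref{lem-band}, group the $\ell$ blocks
$\{p+t,q-t\}$ into \emph{strips} of $s_Xs_Y$ consecutive blocks, leaving fewer
than $s_Xs_Y$ over. Counting $(p,q)$ as well, at most $s_Xs_Y$ arcs from $X$ to
$Y$ lie outside strips. This makes at most $n^2/2$ arcs in total. By
\ref{b-two}, at most $n^2$ pieces of mixed powers lie outside strips.

A strip joins two mixed powers $u_i^{x_i}$ and $u_j^{x_j}$. It covers a factor
$y$ of the first and a factor $z$ of the second, each with $s_is_j$ syllables.
Thus $y$ is a cyclic rotation of $u_i^{s_j}$, and $z$ is one of $u_j^{s_i}$. For
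$\lambda\in\N$, we \emph{pump} the strip by replacing $y$ and $z$ with
$y^\lambda$ and $z^\lambda$. This changes the exponent vector by
$(\lambda-1)\pi$, where
\[ \pi=s_je_i+s_ie_j,\qquad \|\pi\|\le n. \]
Matching the syllables of $y^\lambda$ with those of $z^\lambda$ in reverse order
gives a cancellation again, because the new blocks are parallel copies of the
old ones. The strips are disjoint, so all of them can be pumped at the same
time, each with its own $\lambda$.

Let $P$ be the set of the vectors $\pi$ of all strips. Let $b\in\N^k$ list the
exponents of the mixed powers after every strip has been pumped with
$\lambda=0$, with zeros in the other coordinates. By the count above,
$\|b\|\le n^2$.

\smallskip
\noindent\emph{Simple powers.}
Let $K$ be one of the at most $n$ blocks that contain a simple power. It is
disjoint from all strips. Multiply its pieces in order, writing $u_i^{\x_i}$ for
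each simple power $u_i^{x_i}$, and set the product equal to $1$. This is an
exponent equation over $G_0$ or $G_1$, and by \ref{b-one} its size is at most
$n$. The corresponding entries of $x$ solve it, so they lie in a $B(n)$-bounded
linear set $L_K$ of solutions. We pad these vectors with zeros to get
$L_K\subseteq\N^k$.

\smallskip
The linear set
\[ L=b+P^\oplus+\sum_K L_K \]
contains $x$ and is $(n^2+nB(n))$-bounded. Every vector of $L$ is obtained from
$x$ by pumping the strips and, for each $K$, replacing the exponents of the
simple powers in $K$ by a member of $L_K$. After these changes we still have a
cancellation. By Lemma~\ref{lem-cancel}, $L$ consists of solutions.
\end{proof}

\subsection{$\LogCFL$-membership}

\begin{prop}\label{prop-logcfl-upper}
For every transitive forest $(A,I)$, knapsack and subset sum for $\dG(A,I)$ are
in $\LogCFL$.
\end{prop}

A \emph{clique element} is an element of the subgroup generated by some clique,
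possibly the empty one. In a sequence of clique elements, we may \emph{merge}
two neighbours that lie in a common such subgroup, replacing them by their
product.

\begin{lem}\label{lem-merge}
If $(A,I)$ is a transitive forest, then every non-empty sequence of clique
elements with product $1$ can be merged into a single entry.
\end{lem}

\begin{proof}
We use induction on $|A|$, the case $A=\emptyset$ being clear. If a vertex $a$
is adjacent to all others, erase $a$ from all entries. The merges that work for
the new sequence also work for the old one, since $a$ can be added to any
clique.

Otherwise the graph is a disjoint union of two smaller transitive forests, and
each entry lies in one of the two free factors. By \ref{fact-free}, some run of
entries from one factor has product $1$. By induction it can be merged into the
single entry $1$. If this entry has a neighbour, merge the two and repeat the
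argument with the shorter sequence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-logcfl-upper}]
By Theorem~\ref{thm-tame}, only polynomially bounded exponents matter for
knapsack. For subset sum the bound is $1$. Our machine guesses the exponents one
after another and, using binary counters, generates the word
$g_1^{x_1}\cdots g_k^{x_k}g^{-1}$ from left to right. Its stack holds clique
elements and initially contains just $1$. In each step it either pushes the next
letter or, if this is allowed, merges the two top entries. It accepts if the
word is exhausted and the stack contains just $1$.

The word has polynomial length. Hence a clique element can be stored as a vector
in $\Z^A$ with $O(\log n)$ bits, and the number of steps is polynomial. To merge
two entries, the machine checks that the union of their supports is a clique and
adds them. The product of the stack always equals the prefix generated so far,
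so only trivial words are accepted. Conversely, for a trivial word the merges
from Lemma~\ref{lem-merge} form a binary tree, which the machine can evaluate in
postorder.
\end{proof}

\subsection{$\LogCFL$-hardness}

\begin{prop}\label{prop-logcfl-lower}
If $(A,I)$ is not complete, then knapsack and subset sum for $\dG(A,I)$ are
$\LogCFL$-hard.
\end{prop}

\begin{proof}
Fix a context-free grammar in Chomsky normal form with start symbol $S$. It
suffices to reduce membership of non-empty words $t_1\cdots t_m$ in its language
to our two problems. As in CYK parsing, an \emph{item} is a triple $[X,i,j]$
with a nonterminal $X$ and $0\le i<j\le m$. In the free group on the items, form
the elements
\begin{align*}
&[X,i,j]^{-1}\,[Z,l,j]\,[Y,i,l] &&\text{for all rules $X\to YZ$ and all $i<l<j$,}\\
&[X,i,j]^{-1} &&\text{for all rules $X\to t_j$, where $i=j-1$.}
\end{align*}
We call $[X,i,j]$ the \emph{head} of such an element, and the other items in it
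its \emph{children}. List the elements as $g_1,\ldots,g_k$ by increasing $i$
and, for equal $i$, by decreasing $j$. Consider the equation
\begin{equation}\label{eq-cyk}
g_1^{\x_1}\cdots g_k^{\x_k}=[S,0,m]^{-1}.
\end{equation}

Suppose that $t_1\cdots t_m$ has a derivation tree. Its rule applications give
distinct elements of the list, and preorder agrees with the order of the list.
By induction, the product of a subtree in preorder is the inverse of the head at
its root. So \eqref{eq-cyk} has a solution in $\{0,1\}^k$.

Conversely, let $x\in\N^k$ be any solution. Call an item \emph{used} if it is
the head of some $g_r$ with $x_r>0$. Only heads have negative exponents on the
left of \eqref{eq-cyk}. Comparing exponent sums therefore shows that $[S,0,m]$
is used, and that all children of a $g_r$ with $x_r>0$ are used. By induction on
$j-i$, if $[X,i,j]$ is used, then $X$ derives $t_{i+1}\cdots t_j$. Hence $S$
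derives $t_1\cdots t_m$.

Finally, take distinct non-adjacent $a,b\in A$. Number the items and replace the
$h$-th one by $a^hba^{-h}$. These elements freely generate a free subgroup of
$\dG(A,I)$, so the solutions do not change. The resulting instance can be
written down in logarithmic space.
\end{proof}

\section{$\NP$-completeness}

\begin{thm}\label{thm-np}
If $(A,I)$ is not a transitive forest, then knapsack for $\dG(A,I)$ is
$\NP$-complete.
\end{thm}

\subsection{$\NP$-hardness}

\begin{prop}
If $(A,I)$ has an induced $\Pfour$ or $\Cfour$, then knapsack for $\dG(A,I)$ is
$\NP$-hard.
\end{prop}

\begin{proof}
In both cases there are distinct vertices $a,b,c,d$ such that $(a,b)$, $(b,c)$,
$(c,d)$ are edges, while $(a,c)$ and $(b,d)$ are not. Put $e=bc$.

Take a 3SAT formula with $m\ge1$ clauses, and assign the first primes to its
variables. An integer $N\ge1$ makes a variable true if the prime of the variable
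divides $N$. Every valuation arises in this way. Let $P_i$ be the product of the
at most three primes of the $i$-th clause, and let $S_i$ be the set of numbers
in $[1,P_i]$ that satisfy this clause. The formula is satisfiable if and only if
the sets $S_i+P_i\N$ have a common element. Consider the equation
\begin{equation}\label{eq-sat}
\prod_{i=1}^m\Bigl(a\,\Bigl(\prod_{r\in S_i}(ae^r)^{\x_{i,r}}\Bigr)\,
(e^{P_i})^{\y_i}\,d\Bigr)
= b^{\z_0}\Bigl(\prod_{i=1}^{m-1}a^2d\,e^{\z_i}\Bigr)a^2d\,c^{\z_m}.
\end{equation}
Moving everything to the left gives an exponent equation of polynomial size,
and hence a knapsack instance.

If $N$ is a common element, we can turn the left side into $(a^2e^Nd)^m$. Since
$a^2e^Nd=b^Na^2d\,c^N$ and $c^Nb^N=e^N$, this equals the right side with all
$\z_i$ set to $N$.

Conversely, take a solution and apply the retractions onto the free groups
$\langle a,c\rangle$ and $\langle b,d\rangle$. No inverses occur in
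\eqref{eq-sat}, so we obtain two identities between words. The right side of the
first is $\prod_{i=1}^m a^2c^{z_i}$, which has no factor $cac$. Hence
$\sum_r x_{i,r}\le1$ for each $i$, and counting the letters $a$ shows that all
these sums equal $1$. So the left side of \eqref{eq-sat} is
$\prod_i a^2e^{N_i}d$ with $N_i\in S_i+P_i\N$. The two identities now read
\[ \prod_{i=1}^m a^2c^{N_i}=\prod_{i=1}^m a^2c^{z_i}
\qquad\text{and}\qquad
\prod_{i=1}^m b^{N_i}d=\prod_{i=1}^m b^{z_{i-1}}d. \]
Thus $z_{i-1}=N_i=z_i$ for all $i$, and $N_1=\cdots=N_m$ is a common element.
\end{proof}

\subsection{$\NP$-membership}

\begin{prop}\label{prop-np-upper}
Knapsack is in $\NP$ for every graph group $\dG(A,I)$.
\end{prop}

A \emph{pairing} of a word partitions its positions into pairs of mutually
inverse letters, such that crossing pairs carry independent letters. By
\ref{fact-graph} and induction, every word that represents $1$ has a pairing:
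pair the ends of a cancellable factor and delete them. In any pairing, a pair
that has no other pair nested inside it spans a cancellable factor, since every
letter between its ends belongs to a crossing pair. By induction again, every
word with a pairing represents $1$.

We prepare the equation \eqref{eq-main} as follows. As long as a cyclic rotation
of some $u_i$ has a cancellable factor, we pass to this conjugate and cancel the
two letters. This takes polynomial time. Afterwards no power of $u_i$ has a
cancellable factor $cvc^{-1}$. Indeed, $c$ does not occur in $vc^{-1}$, so such a
factor would have length at most $|u_i|$ and would occur in a rotation of $u_i$.
We regard each letter of a constant as a power whose exponent is required to be
$1$. After renumbering, the left side of the equation is $w=w_1\cdots w_s$ with
$w_i=u_i^{x_i}$, and no pair of a pairing of $w$ lies inside one $w_i$.

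Below, $D$ ranges over the sets $\{a,b\}\subseteq A$ with $(a,b)\notin I$,
including all singletons. We write $v^D$ for the word obtained from $v$ by
erasing the letters outside $D^{\pm1}$, and $|v|_a$ for the number of letters
$a^{\pm1}$ in $v$.

\begin{lem}\label{lem-project}
The word $w$ represents $1$ if and only if there are words $z^D_{i,j}$, for all
$D$ and all $i\ne j$ in $[1,s]$, that satisfy the following conditions in the
free monoid:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $w_i^D=z^D_{i,i-1}\cdots z^D_{i,1}\;z^D_{i,s}\cdots z^D_{i,i+1}$;
\item $z^D_{i,j}$ is the formal inverse of $z^D_{j,i}$;
\item if $i<i'<j<j'$, then $z^D_{i,j}$ or $z^D_{i',j'}$ is empty;
\item $|z^D_{i,j}|_a=|z^{\{a\}}_{i,j}|$ for $a\in D$.
\end{enumerate}
\end{lem}

\begin{proof}
Given a pairing, let $z^D_{i,j}$ consist of the letters of $w_i^D$ whose partner
is in $w_j$. Then (d) is clear, and (a)--(c) hold because pairs with letters
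from $D^{\pm1}$ do not cross.

Conversely, match $z^D_{i,j}$ with $z^D_{j,i}$ in reverse order. By (a)--(c),
this gives a pairing of $w^D$ without crossings. By (d), its restriction to the
letters $a^{\pm1}$ is the pairing obtained for $\{a\}$. Now combine the pairings
for all singletons. Any two pairs with dependent letters appear together in some
$w^D$, so they do not cross. Thus we have a pairing of $w$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-np-upper}]
We describe the factorizations in (a) by their cut points, which increase weakly
from $0$ to $|u_i^D|\,x_i$. If $u_i^D$ is empty, they are all $0$. Otherwise we
guess the residue $r$ of each cut point modulo $|u_i^D|$ and write the cut point
as $|u_i^D|\,t+r$, with a new unknown $t\in\N$. For each instance of (c), we
also guess which word is empty. All $|z^D_{i,j}|$ and $|z^D_{i,j}|_a$ are now
affine functions of the unknowns. So (a), (c) and (d) are linear constraints.

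For (b), we require $|z^D_{i,j}|=|z^D_{j,i}|$. This suffices if $u_i^D$ or
$u_j^D$ is empty. Otherwise $z^D_{i,j}$ and $(z^D_{j,i})^{-1}$ are prefixes of
two periodic infinite words, which are determined by the guessed residues. Both
have the period $|u_i^D|\,|u_j^D|$, so we can find their first difference, if
there is one, in polynomial time. In that case we also require $|z^D_{i,j}|$ to
be smaller than the position of this difference.

The result is a linear system of polynomial size in the $x_i$ and the new
unknowns. By Lemma~\ref{lem-project}, it is solvable over $\N$ for some choice
of the guesses if and only if the equation is solvable. This can be checked in
$\NP$.
\end{proof}

By Wolk's characterization, the two propositions of this section prove
Theorem~\ref{thm-np}.

\section{Open problems}

The degree of the polynomial in Theorem~\ref{thm-tame}, as given by our
induction, grows exponentially with the depth of the forest. We do not know the
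optimal degree. Our proof for $G\times\Z$ also relies on tameness, so it leaves
open the question from \cite{LZ17} whether the mere existence of polynomially
bounded solutions passes from $G$ to $G\times\Z$.

Lohrey and Zetzsche \cite{LZ17} also asked whether subset sum for $\dG(\Pfour)$
is $\NP$-complete. As a by-product of our algorithm, it is $\LogCFL$-complete,
and the same holds for every non-complete chordal graph. It suffices to extend
Lemma~\ref{lem-merge} to chordal graphs. We show by induction on $|A|$ that a
non-empty sequence of clique elements can be merged into one entry whenever its
product is a clique element. This is clear for complete graphs. Any other
chordal graph is separated by a possibly empty clique $C$ \cite{Dir}. Its group
is then an amalgam $G_0*_{\langle C\rangle}G_1$ of the groups of two smaller
chordal graphs, and every clique element lies in a factor. Cut the sequence into
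as few runs as possible, each within one factor. If there is only one run, use
induction. Otherwise, since the whole product lies in a factor, the normal form
theorem for amalgams \cite[Chapter~IV]{LySch} gives a run with product in
$\langle C\rangle$. By induction, this run can be merged into one entry. That
entry lies in both factors, so the number of runs drops, and we repeat.

For graphs with an induced $\Cfour$, subset sum is $\NP$-complete \cite{LZ16}.
We do not know its complexity for the remaining graphs, the smallest of which is
the cycle on five vertices.

\end{document}
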